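# The converse of the global schlichtness lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lárusson and Shafikov proved that a foliation of a complex manifold by real lines is quasiholomorphic if it has a holomorphic atlas, and is good if it is quasiholomorphic. They left both converses open. We prove the first converse in every dimension. We prove the second in dimension at least two when wandering points are dense, and show that it fails in general. We also prove that, in dimension at least two, the foliations with a holomorphic atlas are the only ones for which the schlichtness lemma holds on every Stein subdomain, even among foliations with a merely continuous tangent field. Finally, we extend their local schlichtness theorem to a class of critical points that need be neither hermitian nor nondegenerate.

## 1. Introduction

Let $X$ be a connected complex manifold of dimension $n$. Let $\mathcal F$ be a foliation of $X$ by real curves, with no compact leaves. Connectedness of a subset of a leaf refers to the leaf topology. We recall the terminology of [LS].

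A domain $Y\subset X$ has a *schlicht envelope in $X$* if all holomorphic functions on $Y$ extend to some Stein domain in $X$ containing $Y$. It is an *interval domain* if it meets every leaf in a nonempty connected set. We call $Y$ *admissible* if it is an interval domain in its saturation $Y^{\mathcal F}$, the union of the leaves meeting $Y$. In that case there is a largest interval domain $Z(Y)\supset Y$ in $Y^{\mathcal F}$ to which all holomorphic functions on $Y$ extend. The foliation is *good* if $Z(Y)$ is locally Stein in $Y^{\mathcal F}$ for every admissible $Y$.

The foliation has a *holomorphic atlas* if it is locally given by the real-time orbits of a nowhere vanishing holomorphic vector field. It is *quasiholomorphic* if the following two conditions hold.

* **(Q1)** If $p,q$ lie in the same leaf, there is a biholomorphism $h$ from a neighbourhood $N$ of $p$ onto a neighbourhood of $q$ such that $h(p)=q$ and $h(x)$ lies in the leaf of $x$ for all $x\in N$.
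* **(Q2)** Moreover, if $a\in N$ and $b$ lies in the leaf of $a$ between $a$ and $h(a)$, there is a biholomorphism $k$ from $N$ onto a neighbourhood of $b$ such that $k(a)=b$ and $k(x)$ lies in the leaf of $x$ between $x$ and $h(x)$ for all $x\in N$.

### Previous results

The following theorem generalizes the classical schlichtness lemma for parallel lines in a box [T, Lemma 1.2].

**Theorem LS** ([LS, Main Theorem and Global Schlichtness Lemma]). *For smooth $\mathcal F$,*
$$\text{holomorphic atlas}\ \Longrightarrow\ \text{quasiholomorphic}\ \Longrightarrow\ \text{good}.$$
*If $\mathcal F$ is quasiholomorphic and $X$ is Stein, every interval domain $Y$ has the schlicht envelope $Z(Y)$.*

The authors of [LS] ask whether, or to what extent, the converses hold. They also ask whether goodness is local or semilocal. Their only converse result is for Riemann surfaces [LS, Proposition 9]: there, (Q1) implies a holomorphic atlas, provided the intersections of the leaves with suitable small open sets are exactly the fibres of submersions. For $n=1$ every foliation is trivially good. I know of no later progress on these questions.

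### New results

We say that $\mathcal F$ is of class $C^{1,0}$ if it is a topological foliation whose leaves are immersed $C^1$ curves tangent to a continuous line field.

**Theorem A.** *Let $n\ge2$ and let $\mathcal F$ be of class $C^{1,0}$. The following are equivalent.*

1. *$\mathcal F$ has a holomorphic atlas. In particular, it is real-analytic.*
2. *The restriction of $\mathcal F$ to every domain in $X$ is good.*
3. *For every Stein domain $U\subset X$, every interval domain for $\mathcal F|_U$ has a schlicht envelope in $U$.*

*If $\mathcal F$ has no holomorphic atlas near $p$, then every neighbourhood of $p$ contains a counterexample $Y\subset U$ to (3), with $U$ convex in suitable holomorphic coordinates. If $\mathcal F$ is smooth, one can take $\partial Y\cap U$ smooth and transverse to $\mathcal F$.*

**Theorem B.** *Let $n\ge1$ and let $\mathcal F$ be smooth. Then*
$$\text{holomorphic atlas}\iff\text{quasiholomorphic}\iff\text{(Q1)}.$$

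For smooth $\mathcal F$, call a point *wandering* if some local transversal through it meets every leaf at most once. The wandering points form an open set $\mathcal W$. For example, $\mathcal W=X$ if some smooth real function has nowhere vanishing derivative along the leaves, because its level sets are such transversals. This covers all gradient foliations.

**Theorem C.** *Let $n\ge2$ and let $\mathcal F$ be smooth.*

1. *If $\mathcal F$ is good, it has a holomorphic atlas on the interior of $\overline{\mathcal W}$. This interior contains $Y^{\mathcal F}\setminus\overline Y$ for every admissible $Y$.*
2. *If $\mathcal W$ is dense, or if $\mathcal F$ is real-analytic and $\mathcal W\neq\varnothing$, then*
$$\text{holomorphic atlas}\iff\text{quasiholomorphic}\iff\text{good}.$$
3. *The Stein manifold $(\mathbb C^*)^2\times\mathbb C^{n-2}$ carries a good real-analytic foliation that is not quasiholomorphic on any nonempty open set.*
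4. *Goodness is semilocal: $\mathcal F$ is good if and only if it is good on a saturated open neighbourhood of each leaf. It is not local, in the sense that it is not inherited by open subsets.*

An open set $\Omega$ is *locally schlicht* at a boundary point if that point has a basis of connected Stein neighbourhoods $U$ such that all holomorphic functions on $\Omega\cap U$ extend to a Stein open set between $\Omega\cap U$ and $U$. By [LS, Theorem 10], $\{\rho<\rho(0)\}$ is locally schlicht at $0$ if $\rho$ is smooth and $0$ is a nondegenerate critical point with hermitian Hessian that is not a minimum. By using a family of holomorphic foliations instead of a single one, we obtain more.

**Theorem D.** *Let $\rho$ be a real $C^2$ function near $0\in\mathbb C^n$ with a critical point at $0$. If the real Hessian of $\rho$ at $0$ is negative definite on some complex line, then $\{\rho<\rho(0)\}$ is locally schlicht at $0$.*

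This contains the result of [LS], and its hypothesis on the Hessian is an open condition. It holds whenever the Levi form has two negative eigenvalues, because the holomorphic quadratic part of $\rho$ vanishes on some line in any complex 2-plane.

We do not classify all good foliations whose wandering set is not dense, nor treat critical points with no negative complex line.

### Classical facts

We use the following results. See [JP] for the first two and [K] for the third. We write psh for plurisubharmonic.

* **(F1)** A domain $D\subsetneq\mathbb C^n$ is Stein if and only if $-\log\operatorname{dist}(\cdot,\partial D)$ is psh, and if and only if $D$ has a psh exhaustion. In that case, minus the logarithm of the boundary distance along any fixed complex direction is psh. Locally Stein open subsets of Stein domains in $\mathbb C^n$ are Stein. So are increasing unions of Stein domains in $\mathbb C^n$.
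* **(F2)** (Hartogs) If $\varphi$ is continuous on a ball $B$ and $\{(z,\omega)\in B\times\mathbb C:|\omega|<e^{-\varphi(z)}\}$ is Stein, then $\varphi$ is psh.
* **(F3)** (Kiselman's minimum principle) Let $N$ be a ball. Let $D\subset N\times\mathbb C$ be a Stein domain whose fibres over $N$ are nonempty vertical strips. If $v(x,\omega)$ is psh on $D$ and independent of $\operatorname{Im}\omega$, then $\inf_\omega v(x,\omega)$ is psh on $N$ or identically $-\infty$.

We also use that saturations of open sets are open. Consequently, an open set that meets every leaf of a connected foliated manifold in a nonempty connected set is connected.

## 2. Double cones and a criterion for a holomorphic atlas

In Sections 2 and 3, $\mathcal F$ is of class $C^{1,0}$ unless stated otherwise. Let $\mathcal H\subset X$ be the open set of points near which $\mathcal F$ has a holomorphic atlas. In a chart we identify real tangent vectors with vectors in $\mathbb C^n$. We write $a\cdot b=\sum a_jb_j$.

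Holomorphic coordinates $(z,w)\in\mathbb C^{n-1}\times\mathbb C$ centred at $p$ are *adapted* if the leaf through $p$ is tangent at $p$ to the real $w$-axis. Put
$$t=\operatorname{Re}w,\qquad x=(z,\operatorname{Im}w)\in\mathbb R^{2n-1}.$$
Near $p$, the line field is spanned by a unique continuous field $V=(V',V_n)$ with $\operatorname{Re}V_n=1$, and $V(0)=(0,1)$. A *double cone* at $p$ is a convex set
$$U=\{|x|+|t|<r\},$$
with $r$ so small that $\overline U$ lies in the chart and $|V-(0,1)|\le\frac12$ on $\overline U$. Its *base* is $T=U\cap\{t=0\}$.

On each leaf of $\mathcal F|_U$, the function $t$ is a parameter and $|dx/dt|\le\frac12$. Thus $|x|+|t|$ decreases when $|t|$ decreases, and the leaf can be followed inside $U$ until $t=0$. So every leaf of $\mathcal F|_U$ meets $T$ exactly once. Write $\gamma_\xi(t)$ for the leaf through $\xi\in T$. Then $\gamma_\xi'=V\circ\gamma_\xi$, and
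$$\gamma_\xi(t)\ \text{is defined at least for}\ |t|<\tfrac23(r-|\xi|).\tag{1}$$

Let $P:U\to T$ be the projection along the leaves. It is continuous. Indeed, a small double cone $U'$ centred at $\xi\in T$, with the same axis direction, satisfies $P(U')\subset U'$, and its saturation in $U$ is open. By invariance of domain, the injective map $(P,t)$ is a homeomorphism of $U$ onto an open subset of $T\times\mathbb R$. It is a diffeomorphism if $\mathcal F$ is smooth.

Let $\mathbb B$ be the unit ball in $\mathbb C^{n-1}$. On $U\times\mathbb B$ define the continuous function
$$F(z,w,\lambda)=\arg\bigl(V_n(z,w)-\lambda\cdot V'(z,w)\bigr)\in(-\pi/2,\pi/2).\tag{2}$$
If $n=1$, the variables $z$ and $\lambda$ are absent.

**Lemma 1.** *An open set $O\subset U$ lies in $\mathcal H$ if and only if $F$ is pluriharmonic on $O\times\mathbb B$.*

*Proof.* If $O\subset\mathcal H$, then locally a positive multiple $W$ of $V$ is holomorphic, and $F=\operatorname{Im}\log(W_n-\lambda\cdot W')$.

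Conversely, suppose $F$ is pluriharmonic. Then the functions
$$2i\,\frac{\partial F}{\partial\lambda_j}\Big|_{\lambda=0}=-\frac{V_j}{V_n}$$
are holomorphic. Locally, $\arg V_n=F|_{\lambda=0}=\operatorname{Im}G$ with $G$ holomorphic. So $W=e^GV/V_n$ is holomorphic and is a positive multiple of $V$. The leaves are $C^1$ curves tangent to $W$, so they are locally its orbits. ∎

**Corollary 2.** *If $\mathcal F$ is smooth, then $\mathcal H$ is the interior of $\overline{\mathcal H}$. If $\mathcal F$ is real-analytic, then $\mathcal H=\varnothing$ or $\mathcal H=X$.*

*Proof.* In the smooth case, $\partial\bar\partial F$ is continuous. So it vanishes on $U\times\mathbb B$ if $\mathcal H\cap U$ is dense in $U$. In the real-analytic case, it vanishes as soon as $\mathcal H\cap U\ne\varnothing$, so $\mathcal H$ is closed. ∎

## 3. Slit domains and the proof of Theorem A

Let $n\ge2$ and let $U$ be a double cone. Remove the forward half-leaves issuing from the complex hypersurface $\{w=0\}$. That is, put $\eta=(\operatorname{Im}w)\circ P$ and
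$$E=\{q\in U: t(q)\ge0,\ \eta(q)=0\},\qquad S=U\setminus E.$$
We call $S$ the *slit domain* of $U$. It is an interval domain for $\mathcal F|_U$.

**Lemma 3.** *There is $f\in\mathcal O(S)$ with no continuous extension to any larger open subset of $U$.*

*Proof.* The domain $S$ is the union of
$$S^0=\{t<0\},\qquad S^+=\{\eta>0\},\qquad S^-=\{\eta<0\}.$$
Since $\eta=\operatorname{Im}w$ on $T$, the function $w$ omits the ray $\mp i[0,\infty)$ on $S^\pm$. Define $f=\log w$ by taking $\arg w$ in $(\pi/2,3\pi/2)$ on $S^0$, in $(-\pi/2,3\pi/2)$ on $S^+$, and in $(\pi/2,5\pi/2)$ on $S^-$. These choices agree on overlaps.

Since $P$ is open, each point of $E$ with $t>0$ is a limit of points of $S^+$ and of points of $S^-$. The two corresponding limits of $f$ differ by $2\pi i$. Such points are dense in $E$. ∎

The next lemma reduces by scaling to the classical relation between pseudoconvexity and the angle of a rotating family of sectors, familiar from the worm domain [DF].

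**Lemma 4.** *If $S$ is Stein, then $\varphi(z)=\arg V_n(z,0)$ is pluriharmonic on $B=\{|z|<r\}$.*

*Proof.* Put $a(z)=V_n(z,0)$ and $A_\varepsilon(z,w)=(z,w/\varepsilon)$. Consider the closed sets
$$C_\varepsilon=\mathbb C^n\setminus A_\varepsilon(S),\qquad C_0=\{|z|\ge r\}\cup\{(z,s\,a(z)):z\in B,\ s\ge0\}.$$
Suppose $z_j\to z\in B$, $s_j\to s$ and $\varepsilon_j\to0^+$. Integrating $\gamma'=V\circ\gamma$ and using the continuity of $V$ gives
$$A_{\varepsilon_j}\bigl(\gamma_{(z_j,0)}(\varepsilon_js_j)\bigr)\longrightarrow(z,s\,a(z)).\tag{3}$$
Since also $\{|z|\ge r\}\subset C_\varepsilon$, every point of $C_0$ is a limit of points of $C_\varepsilon$ as $\varepsilon\to0$.

Conversely, suppose $q_j\in C_{\varepsilon_j}$ and $q_j\to q=(z,w)$ with $z\in B$. Then $A_{\varepsilon_j}^{-1}q_j\to(z,0)\in U$, so $A_{\varepsilon_j}^{-1}q_j\in E$ for large $j$. Write this point as $\gamma_{(z_j,0)}(\varepsilon_js_j)$ with $s_j\ge0$. Then $s_j\to\operatorname{Re}w$ and $z_j\to z$, so $q\in C_0$ by (3).

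It follows that $\operatorname{dist}(\cdot,C_\varepsilon)\to\operatorname{dist}(\cdot,C_0)$ pointwise. These functions are 1-Lipschitz, so the convergence is locally uniform. By (F1), $\mathbb C^n\setminus C_0$ is Stein. The substitution $w=e^\zeta$ identifies this domain with
$$D=\{(z,\zeta)\in B\times\mathbb C:\varphi(z)<\operatorname{Im}\zeta<\varphi(z)+2\pi\}.$$

Near each of its boundary points in $B\times\mathbb C$, the Hartogs domain $\{|\omega|<e^{-\varphi(z)}\}$ corresponds under $\omega=e^{i\zeta}$ to $D$ near a point of its lower boundary. It is therefore locally Stein in $B\times\mathbb C$, hence Stein. By (F2), $\varphi$ is psh. The same argument with the upper boundary, $\omega=e^{-i\zeta}$ and $\{|\omega|<e^{\varphi(z)+2\pi}\}$ shows that $-\varphi$ is psh. ∎

We now vary the hypersurface. This shows that $F$ is harmonic along enough Legendrian curves of the contact form $dw-\lambda\cdot dz$ to be pluriharmonic.

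**Proposition 5.** *Let $O\subset X$ be open. Suppose that, for every point of $O$ and every adapted coordinate system at that point, some double cone has a Stein slit domain. Then $O\subset\mathcal H$.*

*Proof.* Fix a double cone $U\subset O$, with its coordinates $(z,w)$, its field $V$, and the function $F$ of (2). By Lemma 1, it suffices to show that $F$ is pluriharmonic.

*Step 1.* Let $q\in U$, and let $h$ be holomorphic near $q$ with $h(q)=0$ and $c=dh_q(V)\neq0$. We claim that a continuous branch of $\arg dh(V)$ is pluriharmonic on $\{h=0\}$ near $q$.

Complete $h/c$ to a coordinate system centred at $q$ by $n-1$ affine functions whose differentials annihilate $V(q)$. This system is adapted. Its normalized field is a positive multiple of $V$ near $q$. So the claim is Lemma 4 in these coordinates.

*Step 2.* On $U\times\mathbb B$, let $\mathfrak h$ be the complex vector space of the holomorphic vector fields
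$$L_{a,b}=\sum_{j=1}^{n-1}a_j\Bigl(\frac{\partial}{\partial z_j}+\lambda_j\frac{\partial}{\partial w}\Bigr)+\sum_{j=1}^{n-1}b_j\frac{\partial}{\partial\lambda_j},\qquad a,b\in\mathbb C^{n-1}.$$
We claim that $L\overline LF=0$, in the sense of distributions, for all $L\in\mathfrak h$.

Suppose $a\ne0$. Choose $e$ with $e\cdot a=1$. The symmetric matrix $Q=be^{\mathsf T}+eb^{\mathsf T}-(a\cdot b)ee^{\mathsf T}$ satisfies $Qa=b$. Given $(z_0,w_0,\lambda_0)\in U\times\mathbb B$, put
$$g(z)=w_0+\lambda_0\cdot(z-z_0)+\tfrac12(z-z_0)^{\mathsf T}Q(z-z_0).$$
The complex integral curve of $L_{a,b}$ through $(z_0,w_0,\lambda_0)$ is
$$\tau\longmapsto\Bigl(z,\,g(z),\,\frac{\partial g}{\partial z}(z)\Bigr)\Big|_{z=z_0+\tau a}.$$
Along this curve, $F$ equals $\arg dh(V)$ evaluated at $(z,g(z))$, where $h=w-g(z)$. By Step 1, it is harmonic in $\tau$ near $0$.

The initial point was arbitrary, so $F$ is harmonic along all complex integral curves of $L=L_{a,b}$. In local holomorphic coordinates with $L=\partial/\partial\zeta_1$, the function $F$ is thus continuous and harmonic in $\zeta_1$. By Fubini's theorem, $L\overline LF=0$. The case $a=0$ follows by continuity in $(a,b)$.

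*Step 3.* The map $(L,M)\mapsto L\overline MF$ is sesquilinear. So polarization gives
$$L\overline MF=0\qquad\text{for all }L,M\in\mathfrak h.$$
Since $n\geq 2$, we have the bracket relation
$$\Bigl[\frac{\partial}{\partial\lambda_1},\ \frac{\partial}{\partial z_1}+\lambda_1\frac{\partial}{\partial w}\Bigr]=\frac{\partial}{\partial w}.$$
Hence a distribution annihilated by $\mathfrak h$ is annihilated by $\partial/\partial\zeta$ for each coordinate $\zeta\in\{z_j,w,\lambda_j\}$.

Apply this to $\overline MF$. The coefficients of $\overline M$ are antiholomorphic, so $\overline M$ commutes with $\partial/\partial\zeta$. We obtain $\overline M(\partial F/\partial\zeta)=0$ for all $M\in\mathfrak h$. The conjugate bracket relation now gives $\partial^2F/\partial\bar\zeta'\partial\zeta=0$ for all coordinates $\zeta,\zeta'$. By Weyl's lemma, $F$ is smooth and pluriharmonic. ∎

*Proof of Theorem A.* Theorem LS shows that (1) implies (2) and (3).

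Suppose $p\notin\mathcal H$. By Proposition 5, every neighbourhood of $p$ contains a double cone $U$ whose slit domain $S$ is not Stein. By Lemma 3, $S$ has no schlicht envelope in $U$, so (3) fails. Lemma 3 also gives $Z(S)=S$ for $\mathcal F|_U$. By (F1), this domain is not locally Stein in $U$, so (2) fails.

Now let $\mathcal F$ be smooth. For $j\ge1$ put
$$S_j=\Bigl\{q\in U:\ t(q)<j\,\eta(q)^2-\frac{r^2-|P(q)|^2}{4rj}\Bigr\}.$$
The right side of the inequality is constant on leaves and is at least $-\frac12(r-|P(q)|)$. So $S_j$ is an interval domain, by the bound (1) of Section 2. Its boundary in $U$ is smooth and transverse to $\mathcal F$, and the $S_j$ increase to $S$.

Suppose that every $S_j$ had a schlicht envelope $Z_j\subset U$. By functoriality of envelopes and the identity theorem, $Z_j\subset Z_{j+1}$. Then $\bigcup Z_j$ would be a Stein domain in $U$ containing $S$, to which all holomorphic functions on $S$ extend. This is impossible, so some $S_j$ has no schlicht envelope in $U$. ∎

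## 4. Proof of Theorem B

By Theorem LS and Corollary 2, it suffices to show that (Q1) implies that $\mathcal H$ meets every double cone $U$. Let $p$ be the centre of $U$ and $T$ its base.

We use the classical device, going back to H. Cartan, of rescaling maps close to the identity to obtain a vector field. The difficulty is that leaves may return to $U$, so the maps in (Q1) need not preserve the leaves of $\mathcal F|_U$.

*Step 1: countably many return maps.* Parametrize the leaves by arc length for a complete Riemannian metric, starting from $T$ in the direction of increasing $t$. This gives a smooth map $\Phi:T\times\mathbb R\to X$ such that $\Phi(\{\xi\}\times\mathbb R)$ is the leaf of $\xi$. By transversality, $\Phi^{-1}(T)$ is locally a graph $s=s(\xi)$. Countably many compact pieces of such graphs cover it.

Hence there are compact sets $T_i\subset T$ and continuous maps $\theta_i:T_i\to T$, $i\in\mathbb N$, with the following property. Whenever $\xi,\xi'\in T$ lie in the same leaf of $\mathcal F$, there is $i$ with $\xi\in T_i$ and $\xi'=\theta_i(\xi)$.

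*Step 2: maps close to the identity.* For each $q$ in the leaf of $\mathcal F|_U$ through $p$, choose $h_q$ as in (Q1) with $h_q(p)=q$. There is a ball $B\subset U$ centred at $p$ on which uncountably many $h_q$ are defined and take values in $U$. For each such $q$, the relatively closed sets
$$\{y\in B:\ P(y)\in T_i,\ P(h_q(y))=\theta_i(P(y))\},\qquad i\in\mathbb N,$$
cover $B$. By Baire's theorem, one of them contains a ball $B'$ with rational centre and radius. Uncountably many $q$ give the same pair $(i,B')$.

For these $q$, the maps $P\circ h_q|_{B'}$ all coincide. The maps $h_q|_{B'}$ are pairwise distinct, by the identity theorem on $B$. The space of holomorphic maps $B'\to\mathbb C^n$ is separable and metrizable, so this uncountable family contains one of its accumulation points. Choose $h$ and $h_k\ne h$ in the family with $h_k\to h$ locally uniformly.

On the domain $G=h(B')\subset U$, the holomorphic maps $g_k=h_k\circ h^{-1}:G\to U$ satisfy
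$$P\circ g_k=P,\qquad g_k\ne\mathrm{id},\qquad g_k\to\mathrm{id}\ \text{locally uniformly}.$$

*Step 3: rescaling.* Put $u_k=g_k-\mathrm{id}$. Let $v_k$ be its last component and let $\tau_k=\operatorname{Re}v_k$. The points $y$ and $g_k(y)$ both lie on $\gamma_{P(y)}$, so
$$u_k=\tau_kV^{(k)},\qquad V^{(k)}(y)=\int_0^1V\Bigl(\gamma_{P(y)}\bigl(t(y)+s\tau_k(y)\bigr)\Bigr)\,ds.$$
Here $V^{(k)}\to V$ locally uniformly, and $|\operatorname{Im}v_k|\le\frac12|\operatorname{Re}v_k|$.

The image of $v_k$ therefore contains no neighbourhood of $0$. Also $v_k\not\equiv0$, because $u_k\not\equiv0$. By the open mapping theorem, $v_k$ has no zeros. Hence $\tau_k$ has no zeros.

Fix $y_0\in G$. The harmonic functions $\tau_k/\tau_k(y_0)$ are positive and equal $1$ at $y_0$. By Harnack's theorem, a subsequence converges locally uniformly to a positive function $\mu$. Along it, the holomorphic maps $u_k/\tau_k(y_0)$ converge locally uniformly to $\mu V$. So $\mu V$ is holomorphic, and $G\subset\mathcal H$. ∎

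## 5. Proof of Theorem C

**(1)** Let $\mathcal F$ be good. Take $p\in\mathcal W$ and any adapted coordinates at $p$. Two transversals through $p$ are identified near $p$ by sliding along leaves. So the base of a sufficiently small double cone $U$ meets each leaf of $\mathcal F$ at most once.

The slit domain $S$ of $U$ is then admissible for $\mathcal F$, and $U\subset S^{\mathcal F}$. By Lemma 3, $Z(S)\cap U=S$. Goodness implies that $S$ is locally Stein in $U$, hence Stein. Proposition 5 gives $\mathcal W\subset\mathcal H$, and Corollary 2 gives $\operatorname{int}\overline{\mathcal W}\subset\mathcal H$.

Next let $Y$ be admissible. Since $Y^{\mathcal F}\setminus\overline Y$ is open, it suffices to show that each of its points $p$ lies in $\overline{\mathcal W}$. Join $p$ to $Y$ by a compact leaf arc, and take a thin flow box around this arc. We obtain arbitrarily small transversals $T$ through $p$, disjoint from $Y$, such that each point of $T$ is joined to $Y$ by a leaf arc containing no other point of $T$.

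A leaf $L$ can contain at most one such point on each side of the interval $Y\cap L$. So every leaf meets $T$ at most twice. If no leaf meets $T$ twice, then $p\in\mathcal W$. Otherwise let $\xi\neq\xi'$ be points of $T$ on one leaf. Holonomy identifies disjoint neighbourhoods $T_1,T_2\subset T$ of $\xi,\xi'$. Every leaf meeting $T_1$ also meets $T_2$, and so meets $T_1$ only once. Thus $\xi\in\mathcal W$. In both cases $T$ meets $\mathcal W$, as required.

**(2)** This follows from (1), Corollary 2 and Theorem LS.

**(3)** On $X=(\mathbb C^*)^2\times\mathbb C^{n-2}$ consider the field
$$V=\bigl(i(2z_1+\bar z_1),\ iz_2,\ 0,\dots,0\bigr).$$
In terms of $\zeta=\sqrt3\operatorname{Re}z_1+i\operatorname{Im}z_1$, its flow is
$$(\zeta,z_2,z_3,\dots,z_n)\longmapsto(e^{i\sqrt3s}\zeta,\ e^{is}z_2,\ z_3,\dots,z_n).$$
Every orbit is an irrational line on a torus. It is noncompact, and it returns to every neighbourhood of each of its points at arbitrarily large positive and negative times.

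So an admissible domain $Y$ contains every leaf that it meets. Thus $Z(Y)=Y=Y^{\mathcal F}$, and the foliation is good. On the other hand, $V_1/V_2=(2z_1+\bar z_1)/z_2$ is not holomorphic on any nonempty open set, so $\mathcal H=\varnothing$. By Theorem B, the foliation is not quasiholomorphic on any nonempty open set.

**(4)** By Theorem A, the good foliation in (3) has a restriction that is not good.

Goodness passes to saturated open subsets directly from the definition. Conversely, suppose that every leaf has a saturated open neighbourhood on which $\mathcal F$ is good. Let $Y$ be admissible, let $Z=Z(Y)$, and let $p\in Y^{\mathcal F}$. Choose a saturated domain $N$ with $p\in N\subset Y^{\mathcal F}$ on which $\mathcal F$ is good.

Then $Y'=Z\cap N$ is an interval domain in $N$, and $Z'=Z(Y')$ is locally Stein in $N$. Since $Z\cap Z'=Y'$, every holomorphic function on $Z$ extends to $Z\cup Z'$. This union is an interval domain in $Y^{\mathcal F}$. By maximality, $Z'\subset Z$. Hence $Z\cap N=Z'$, and $Z$ is locally Stein at $p$. ∎

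## 6. Proof of Theorem D

The main step concerns sets with convex fibres. Such sets are familiar from the theory of polynomial hulls [AW, S], but we need no results from that theory.

**Proposition 6.** *Let $B\subset\mathbb C^{n-1}$ be a ball, $n\geq2$. Let $K\subset B\times\{|w|\le R\}$ be closed in $B\times\mathbb C$, with convex, possibly empty, fibres $K_z$. Then there is a closed set $K^*\subset K$ with convex fibres such that $(B\times\mathbb C)\setminus K^*$ is the schlicht envelope of $(B\times\mathbb C)\setminus K$.*

*Proof.* We repeatedly use the following observation. A nonempty intersection of two open half-planes in $\mathbb C$ is convex and unbounded, so it meets $\{|w|>R\}$.

*Step 1: a minimal set.* Consider all closed sets $K'\subset K$ with convex fibres such that every holomorphic function $f$ on the complement of $K$ extends to the complement of $K'$. Let $K',K''$ be two such sets. A point outside $K'_z\cup K''_z$ lies in an open half-plane missing $K'_z$ and in one missing $K''_z$. By the observation and the identity theorem, the two extensions of $f$ agree at that point.

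So the intersection $K^*$ of all these sets again belongs to the family. Replace $K$ by $K^*$. It remains to show that $Y=(B\times\mathbb C)\setminus K$ is Stein.

If some fibre is empty, then so are all nearby fibres. Hartogs' extension theorem and minimality then give $K=\varnothing$. So we may assume that all fibres are nonempty.

*Step 2: all directions at once.* The support function $h(z,a)=\max_{w\in K_z}\operatorname{Re}(aw)$ is upper semicontinuous. Put
$$G=\{(z,a,w)\in B\times\mathbb C^*\times\mathbb C:\ \operatorname{Re}(aw)>h(z,a)\}.$$
By convexity, the projection $(z,a,w)\mapsto(z,w)$ maps $G$ onto $Y$. We claim that $G$ is Stein.

In the coordinates $(z,a,\zeta)$ with $\zeta=aw$, the set $G$ is an interval domain for the lines parallel to the real $\zeta$-axis. By Theorem LS, $\widetilde G=Z(G)$ is Stein. By its maximality, $\widetilde G$ is invariant under imaginary translations of $\zeta$, as $G$ is. So each slice $\Pi_{z,a}=\{w:(z,a,w)\in\widetilde G\}$ has the form $\{\operatorname{Re}(aw)>c\}$ with $-\infty\le c\le h(z,a)$.

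Let $f\in\mathcal O(Y)$. Its pullback to $G$ extends to $\tilde f\in\mathcal O(\widetilde G)$. By the identity theorem, $\tilde f(z,a,\cdot)=f(z,\cdot)$ on the connected set $\Pi_{z,a}\cap\{|w|>R\}$. By the observation, $\tilde f(z,a,\cdot)=\tilde f(z,a',\cdot)$ on $\Pi_{z,a}\cap\Pi_{z,a'}$. So $\tilde f$ descends to a holomorphic extension of $f$ to the projection $Y'\supset Y$ of $\widetilde G$.

The complement of $Y'$ in $B\times\mathbb C$ is closed and has the convex fibres $\bigcap_a(\mathbb C\setminus\Pi_{z,a})$. By minimality, $Y'=Y$. Thus $\Pi_{z,a}$ misses $K_z$, which forces $c=h(z,a)$. So $G=\widetilde G$ is Stein.

*Step 3: descent.* Let $G_a=\{(z,w):(z,a,w)\in G\}\subset Y$, and define on $G$
$$v(z,a,w)=-\log\operatorname{dist}\bigl((z,w),\,\mathbb C^n\setminus G_a\bigr).$$
This function is upper semicontinuous. It is the supremum, over unit directions in the $(z,w)$-variables, of minus the logarithm of the directional boundary distance of $G$. By (F1), it is psh. It is invariant under $a\mapsto sa$ for $s>0$. Put $u(z,w)=\inf_av(z,a,w)$ on $Y$.

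The fibre of $G$ over $(z,w)\in Y$ is
$$\{a:\ \operatorname{Re}\bigl(a(w-k)\bigr)>0\text{ for all }k\in K_z\}.$$
This is an open convex cone not containing $0$. Each point of $Y$ lies in a ball $N\subset G_{a_0}$ for some $a_0$. Over $N$, all these cones contain $a_0$, so they omit the opposite ray. The substitution $a=a_0e^{i\omega}$, $|\operatorname{Re}\omega|<\pi$, turns the cones into vertical strips and makes $v$ independent of $\operatorname{Im}\omega$. By (F3), $u$ is psh on $Y$.

Since $G_a\subset Y$, we have $u\ge-\log\operatorname{dist}(\cdot,\partial Y)$. So $\max(u,|z|^2+|w|^2)$ is a psh exhaustion of $Y$, and $Y$ is Stein. ∎

*Proof of Theorem D.* The case $n=1$ is trivial, so let $n\geq2$. Assume $\rho(0)=0$, and choose linear coordinates $(z,w)$ in which the given line is the $w$-axis.

For every small $r>0$, the function $\rho(z,\cdot)$ is concave on $\{|w|\le r\}$ whenever $|z|\le r$, and $\rho(0,w)<0$ for $0<|w|\le r$. Choose a ball $B$ centred at $0$, of radius at most $r$, such that $\rho<0$ on $B\times\{r/2\le|w|\le r\}$. Put
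$$U=B\times\{|w|<r\},\qquad K=U\cap\{\rho\ge0\}.$$
The sets $U$ form a basis of connected Stein neighbourhoods of $0$. Each $K$ satisfies the hypotheses of Proposition 6. Let $K^*$ be the set that it provides.

Let $f\in\mathcal O(U\setminus K)$. Laurent expansion in $r/2<|w|<r$ gives $f=f_++f_-$, where $f_+\in\mathcal O(U)$ and $f_-\in\mathcal O(B\times\{|w|>r/2\})$. The formula $f_-=f-f_+$ extends $f_-$ to $(B\times\mathbb C)\setminus K$. Hence $f_-$ extends to $(B\times\mathbb C)\setminus K^*$, and $f$ extends to $U\setminus K^*$. This set is Stein, being an intersection of two Stein domains, and it lies between $U\cap\{\rho<0\}$ and $U$. ∎
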